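# The Erdős matching problem in sparse random hypergraphs: the linear range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl, Nie and Wang proved that if $n\ge200k^3s$ and the expected degree $d$ is at least $64ks\log n$, then every largest subhypergraph of the random $k$-graph with matching number at most $s$ is trivial. We prove this for $n\ge Cks$ and $d\ge Ce^{Ck^2s/n}\log n$. We also determine the correct exponent when $k^2s\gg n\log n$, and the order of the random Erdős–Ko–Rado threshold for $\sqrt n\ll k\le n/C$.

## 1. Introduction

Let $\mathcal H$ contain each $k$-subset of $[n]$ independently with probability $p$. The parameters $k\ge2$, $s\ge1$ and $p$ may depend on $n$, and "whp" means with probability tending to $1$ as $n\to\infty$. Put
$$D=\binom{n-1}{k-1},\qquad d=pD,\qquad m=p\binom nk=\frac{dn}k,\qquad \lambda=\frac{k^2s}{n}.$$
Write $\nu$ for the matching number, and $\mathcal F_S$ for the members of $\mathcal F$ that meet $S$. We say that $\mathcal H$ has **property $\mathsf M_s$** if every largest $\mathcal F\subseteq\mathcal H$ with $\nu(\mathcal F)\le s$ equals $\mathcal H_S$ for some $s$-set $S$. As in [11], the *threshold* is the least $d_*$ such that $\mathsf M_s$ has probability at least $1/2$ for all $d\ge d_*$.

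### Previous results

The case $p=1$ is the subject of the Erdős Matching Conjecture. Frankl [7] proved it for $n\ge(2s+1)k-s$; see [4, 5, 8] for large $s$.

For general $k$ and $s$, the best results I know in the random setting are those of Frankl, Nie and Wang [9]. They prove $\mathsf M_s$ whp in two ranges:

- $n\ge200k^3s$ and $d\ge64ks\log n$;
- $n\ge56k^{2+1/t}s$ and $d\ge8(t+1)k^{t+1}s^t\log n$, where $2\le t\ll k$.

They also show that it can fail when $m\ll e^{\lambda/2}$. Raz [19] treated the case $k=2$.

The case $s=1$ was introduced by Balogh, Bohman and Mubayi [1]. Let $\rho_1=\binom nk/\binom{n-k}k$.

- Hamm and Kahn [11] settled it for $k<\sqrt{cn\log n}$ with $c<1/4$. In that range the threshold is asymptotic to $\rho_1\log n$ if $k\gg\sqrt n$.
- For $3\le k\le n/4$, Balogh, Das, Delcourt, Liu and Sharifzadeh [2] showed that $d\ge9k\log_2(en/k)\binom{2k}k\rho_1^2$ suffices.
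- Gauy, Hàn and Oliveira [10] found the asymptotic size, though not the exact structure, of the extremal families for $d\gg\rho_1\log^2(n/k)$.

### New results

Let $\pi_j$ be the probability that $j$ independent uniform $k$-sets are pairwise disjoint, and put
$$\rho=\pi_{s+1}^{-1/s}=\exp\Big(\big(1+O(ks/n)\big)\frac{(s+1)k^2}{2n}\Big).$$

**Theorem 1.** *There is an absolute constant $C$ such that the following hold whenever $n\ge Cks$.*

*(a) If $d\ge Ce^{C\lambda}\log n$, then $\mathsf M_s$ holds whp.*

*(b) If $d\ge Cs^3\rho\log^2(n\rho)$, then $\mathsf M_s$ holds whp.*

*(c) If $C\log n\le d\le\rho/22$, then $\mathsf M_s$ fails whp.*

The range $n\ge Cks$ is optimal up to the constant, already for $p=1$. When $k^2s=O(n)$, part (a) needs only $d\ge C'\log n$. It therefore contains both results of [9] for large $k$, and contains them up to constant factors for bounded $k$. When $k^2s\gg n\log n$, parts (b) and (c) show that the threshold is $\rho^{1+o(1)}$.

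**Theorem 2.** *There is an absolute constant $C$ such that the following hold for $s=1$ (so $\rho=\rho_1$) and $n\ge Ck$.*

*(a) If $d\ge C\rho\log(n\rho)$, then whp every largest intersecting subfamily of $\mathcal H$ is a star.*

*(b) If $\rho\ge n^{1/5}$ and $\rho\le d\le\rho\log(n\rho)/C$, then whp no largest intersecting subfamily is a star.*

The range $\rho<n^{1/5}$ is covered by [11]. So the random Erdős–Ko–Rado threshold has order $\rho\log(n\rho)$ for all $\sqrt n\ll k\le n/C$. I do not optimise $C$, and I do not determine the exact order of the threshold for $s\ge2$.

### Method

We replace a counterexample by a dense weighted model, in the spirit of Conlon and Gowers [6]. The model comes from an entropy "pinning" argument; related uses of this idea appear in [3, 16, 18]. In the model we build a large, well-spread random matching from a random partition into large blocks (compare the averaging in [8]). This gives stability. The exact results then follow from the theorems of Janson and Haxell and a fingerprint argument in the style of [15].

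## 2. Preliminaries

Throughout, $C$ is sufficiently large, and implied constants are absolute and independent of $C$. Since $d/\log(nd)$ is increasing in $d$, our lower bounds on $d$ remain valid with $\log(nd)$ in place of $\log n$ or $\log(n\rho)$, with a smaller constant that is still as large as we wish. We write $(a)_j$ for the falling factorial, and set
$$\varepsilon=\tfrac1{50},\qquad K=1600,\qquad \Gamma=\log\frac n{ks},\qquad \phi(t)=t\log t-t+1.$$
We have $\phi(t)\le(t-1)^2$ for $t\ge0$. For $T\ge1$ we have $\phi(t)\ge(t-1)^2/(2T)$ on $[0,T]$.

Note that $\pi_j=\prod_{i=1}^{j-1}\binom{n-ik}k/\binom nk$. The factors decrease, and the $i$th is at least $e^{-2ik^2/n}$ for $i\le 2s$. Hence
$$\pi_j^{-1}\le\rho^{j-1}\quad(1\le j\le s+1),\qquad \pi_j^{-1}\le e^{2\lambda j}\quad(1\le j\le2s).\tag{1}$$

We use the following standard tools.

**Chernoff bounds** [14]. A binomial variable $X$ with mean $\mu$ satisfies $\Pr(X\le\mu/2)\le e^{-\mu/8}$, and $\Pr(X\ge x)\le e^{-x}$ for $x\ge7\mu$. Call $\mathcal H$ *typical* if all its degrees lie in $[0.9d,1.1d]$. This holds whp when $d\ge C\log n$.

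**Janson's inequality** [14, Theorem 2.18]. Let $\mathcal W$ contain each element $A$ of a finite set independently with probability $y_A$, and write $y^N=\prod_{A\in N}y_A$. Let $\sigma$ be a measure of total mass $\zeta>0$ on nonempty sets $N$ with $y^N>0$, and put
$$\Delta_t=\sum_{|N\cap N'|\ge t}\frac{\sigma(N)\sigma(N')}{y^{N\cap N'}}.$$
The probability that $\mathcal W$ contains no set in the support of $\sigma$ is at most $\exp(-\zeta^2/\Delta_1)$. This is the usual inequality, applied with multiplicities proportional to rational approximations of $\sigma(N)/y^N$.

**Bennett's inequality**, valid without replacement by [13, Theorem 4]. Let $c_1,\dots,c_v\in[-b,b]$ have sum zero, let $A$ be a uniform $r$-subset of $[v]$, and put $\varsigma^2=\frac rv\sum c_x^2$. Then for $z>0$,
$$\Pr\Big(\sum_{x\in A}c_x\ge bz\Big)\le\Big(\frac{e\varsigma^2}{b^2z}\Big)^z.$$

**Haxell's theorem** [12]. Suppose a graph with vertex classes $V_x$ has no independent transversal. Then there are a nonempty index set $I$ and a set $Z$ of at most $2|I|-2$ vertices such that every vertex of $\bigcup_{x\in I}V_x$ has a neighbour in $Z$.

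**The Johnson scheme** [20]. Let $1\le r\le w\le v-r$. A function $g$ on $\binom{[v]}r$, with the uniform probability measure, has an orthogonal decomposition into levels $g^{(0)},\dots,g^{(r)}$. Here $g^{(0)}=\mathbb Eg$ and $g^{(1)}(A)=\sum_{x\in A}c_x$, where
$$c_x=\frac{v-1}{v-r}\big(\mathbb E[g\mid x\in A]-\mathbb Eg\big),\qquad \frac rv\sum_xc_x^2=\frac{v-1}{v-r}\|g^{(1)}\|^2.$$
For a $w$-set $W$, let $Ug(W)$ be the average of $g$ over the $r$-subsets of $W$. The eigenvalue of $U^*U$ on level $j$ is $\frac{(r)_j(v-w)_j}{(w)_j(v-r)_j}$. Thus
$$\operatorname{Var}(Ug)\le\sum_{j\ge1}\eta^j\|g^{(j)}\|^2,\qquad \eta=\frac{r(v-w)}{w(v-r)}\le\frac rw.\tag{2}$$

## 3. Matchings in a dense model

Given $S\subseteq[n]$, call a $k$-set $A$ *outer* if $A\cap S=\emptyset$, and *private to* $x$ if $A\cap S=\{x\}$.

**Lemma 3.** *Let $|S|=h\le100s$, and let $f:\binom{[n]}k\to[0,\infty)$ satisfy*
$$\sum_Af(A)\le4sD,\qquad \sum_{A\ni x,\ A\text{ outer}}f(A)\le2\varepsilon D\quad\text{for all }x.\tag{3}$$
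*Let $h(f)$ be the number of $x\in S$ whose private sets have total weight at least $\varepsilon D/4$. Put*
$$\alpha(f)=\frac1D\sum_{A\text{ outer}}f(A),\qquad \Phi(f)=\frac1D\sum_{A\cap S\ne\emptyset\ \text{or}\ f(A)>1}\phi(f(A)).$$
*Then there is a random matching $M$ such that*
$$e(f):=\mathbb E|M|\ge h(f)+5\alpha(f)-O(\Phi(f)/\Gamma),\tag{4}$$
$$\Pr(J\subseteq M)\le\pi_{|J|}^{-1}\prod_{A\in J}\frac{Kf(A)}D\qquad(1\le|J|\le2s).\tag{5}$$
*In particular, $e(f)\le4Ks$.*

*Proof.* In this proof $o(1)$ refers to $n/(ks)\to\infty$. Put $T=(n/ks)^{1/8}$, $\ell=\lceil T^2\rceil$ and $g=\min(f,T)$. Where $f>T$, we have
$$f-g\le10\phi(f)/\Gamma.\tag{6}$$
Let $V=[n]\setminus S$ and $v=n-h$. Both $\binom{v-1}{k-1}$ and $\binom v{k-1}$ are $(1+o(1))D$.

**Construction.** Choose a uniformly random sequence of $\lfloor v/(\ell k)\rfloor$ disjoint blocks of size $\ell k$ in $V$. Assign the first $h$ blocks to the vertices of $S$. Call the other $b=(1-o(1))n/(\ell k)$ blocks *free*.

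Let $g_0$ be the restriction of $g$ to $\binom Vk$. For $x\in S$, define $g_x(B)=g(B\cup\{x\})$ on $\binom V{k-1}$. In a free block use $(G,r,R)=(g_0,k,12\ell)$. In the block of $x$ use $(G,r,R)=(g_x,k-1,16/\varepsilon)$.

Independently in each block $W$, select at most one $r$-subset, choosing $B$ with probability
$$\min\Big(R,\frac1{UG(W)}\Big)\frac{G(B)}{\binom{\ell k}r}.$$
A set is selected with probability $\min(1,R\cdot UG(W))$. Add $x$ to the set selected in the block of $x$. The resulting $k$-sets form $M$.

**Free blocks.** Let $\mu=\mathbb Eg_0$, so $\mu\le5T^{-8}$ by (3). Also by (3), the coefficients of $g_0^{(1)}$ satisfy $|c_x|\le3\varepsilon$. Moreover $\varsigma^2\le2\|g_0\|^2\le2T\mu=o(1)$. Integrating Bennett's inequality over $z\ge2$ gives $\mathbb E(g_0^{(1)}-6\varepsilon)_+=O(\varsigma^4)$. Therefore
$$\|g_0^{(1)}\|^2=\mathbb E\big[g_0\,g_0^{(1)}\big]\le6\varepsilon\mu+O(T^3\mu^2)\le7\varepsilon\mu.$$
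By (2),
$$\mathbb E(Ug_0)^2\le\mu^2+7\varepsilon\mu/\ell+T\mu/\ell^2\le8\varepsilon\mu/\ell.$$
Since $\min(1,z)\ge z-z^2/4$, a free block yields an edge with probability at least $(12-288\varepsilon)\ell\mu\ge6\ell\mu$. By (6), the expected number of edges from free blocks is at least
$$6b\ell\mu\ge\frac5D\sum_A g_0(A)\ge5\alpha(f)-O(\Phi(f)/\Gamma).$$

**Assigned blocks.** Let $x$ be counted by $h(f)$, and let $\Phi_x$ be the contribution of its private sets to $\Phi(f)$. We claim that its block yields no edge with probability $O(\Phi_x/\Gamma)$. This is trivial if $\Phi_x>\varepsilon\Gamma/80$. Otherwise (6) gives $\mathbb Eg_x\ge\varepsilon/8$, and (2) gives
$$\operatorname{Var}(Ug_x)\le\frac{\mathbb E(g_x-1)^2}{\ell}\le\frac{2T}\ell\,\mathbb E\phi(g_x)=O(\Phi_x/T).$$
The block can fail only if $Ug_x(W)<\varepsilon/16$. As $T\ge\Gamma/8$, Chebyshev's inequality proves the claim. Summing over $x$ completes the proof of (4).

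**Spread.** We may assume that $J$ is a matching of $i$ private sets and $j-i$ outer sets. There are at most $b^{j-i}$ ways to allocate its outer sets to distinct free blocks. For each allocation, compare our selection with selecting uniform subsets of the relevant blocks. Such subsets form a uniformly random disjoint tuple in $V$. Since $b\ell k\le n$, this gives
$$\Pr(J\subseteq M)\le800^i(12\ell b)^{j-i}\,\frac{(k-1)!^{\,i}\,k!^{\,j-i}}{(v)_{jk-i}}\prod_{A\in J}f(A)\le\frac{\big(800\,n\,(k-1)!\big)^j}{(v)_{jk}}\prod_{A\in J}f(A).$$
Finally, $(n)_{jk}=(n(k-1)!)^jD^j\pi_j$ and $(n)_{jk}/(v)_{jk}\le(1+2h/n)^{jk}\le2^j$. This proves (5). ∎

**Lemma 4.** *In the setting of Lemma 3, let $\mathcal W$ contain each $A$ independently with probability $y_A=d_0f(A)/D\le1$. Put $\Psi(f)=-\log\Pr(\nu(\mathcal W)\le s)$.*

*(i) If $d_0\ge4Ks\rho$, then $\Psi(f)\ge d_0(e(f)-s)/(8Ks^2)$.*

*(ii) If $0<\gamma\le1$, $e(f)\ge(1+\gamma/4)s$ and $d_0\ge10^5Ke^{2\lambda}/\gamma^2$, then $\Psi(f)\ge\gamma s/8$.*

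*Proof.* We may assume $e(f)>s$. Let $r=s+t$ with $1\le t\le s$. Take $\lfloor|M|/r\rfloor$ disjoint submatchings of $M$ of size $r$, and let $\sigma(N)$ be the probability that $N$ is one of them. The total mass is $\zeta\ge(e(f)-r+1)/r$. For nonempty $J$ we have $\sum_{N\supseteq J}\sigma(N)\le\Pr(J\subseteq M)$. So (5) gives
$$\Delta_t\le\zeta\sum_{j=t}^r\binom rj\pi_j^{-1}(K/d_0)^j.\tag{7}$$

(i) Take $t=1$. By (1) and (7), $\Delta_1\le4Ks\zeta/d_0$. Now apply Janson's inequality.

(ii) We use a second moment argument similar to that of [17]. Take $t=\lceil\gamma s/8\rceil$, so that $\zeta\ge\gamma/16$. Let
$$Y=\sum_N\frac{\sigma(N)}{y^N}\,\mathbf 1\big[N\subseteq\mathcal W,\ \nu(\mathcal W\setminus N)\le s\big].$$
Then $\mathbb EY\ge\zeta e^{-\Psi(f)}$. If $N$ and $N'$ both contribute to $Y$, then $|N'\setminus N|\le s$, so $|N\cap N'|\ge t$. Thus $\mathbb EY^2\le\Delta_t$. By (1) and (7),
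$$e^{-2\Psi(f)}\le\frac{\Delta_t}{\zeta^2}\le\frac{16}\gamma\sum_{j\ge t}\Big(\frac{16eKe^{2\lambda}}{\gamma d_0}\Big)^j\le e^{-2t}.\qquad∎$$

## 4. Transference

For $\mathcal F\subseteq\mathcal H$ and $S\subseteq[n]$, write
$$\mathcal A=\mathcal F\setminus\mathcal H_S,\quad\mathcal B=\mathcal H_S\setminus\mathcal F,\quad h=|S|,\quad\alpha=|\mathcal A|/d,\quad\beta=|\mathcal B|/d.$$
Call $(\mathcal F,S)$ an **$s$-bad pair** if:

- $\nu(\mathcal F)\le s$ and $|\mathcal F|\le2sd$;
- each $x\in S$ has at least $\varepsilon d$ private edges in $\mathcal F$, and $\mathcal A$ has maximum degree at most $\varepsilon d$;
- the *excess* $\tau=h+5\alpha-s$ is at least $(\alpha+\beta)/2$.

These conditions imply $h\le100s$ and $\tau\le110s$.

**Proposition 5.** *Let $n\ge Cks$. In each case below, the probability that $\mathcal H$ is typical and has an $s$-bad pair of excess at least $\tau_0$ is at most $n^{-2}$.*

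*(i) $\tau_0=\gamma s$ with $0<\gamma\le1$, and $d\ge C\gamma^{-7}e^{4\lambda}\log n$.*

*(ii) $\tau_0=1/(32s\rho)$ and $d\ge Cs^3\rho\log^2(n\rho)$.*

*(iii) $s=1$, $\tau_0=1/16$ and $d\ge C\rho\log(n\rho)$.*

*Proof.* Suppose not. There are at most $(n+1)^{100s}(2sd+1)$ choices of $(S,|\mathcal A|)$. In each case $\tau_0d$ exceeds a large multiple of $s\log(nd)$. So we can fix $S$ and $|\mathcal A|$, and hence $\tau\ge\tau_0$, so that the event $\mathcal E$ that $\mathcal H$ is typical and has such a pair satisfies $\Pr(\mathcal E)\ge e^{-\tau d}$. On $\mathcal E$, choose $\mathcal F$ as a function of $\mathcal H$.

Put $\omega=\tau d/m$ and $\Lambda=\log(1/\omega)=\log(n/(k\tau))$. Note that $\Lambda\ge\Gamma/2$. Fix absolute constants with $1\ll1/\xi\ll C_1\ll C_2\ll C$. In Step 4 we choose an integer $L$ such that
$$L\ge C_1\Lambda/\Gamma,\qquad d_0:=d/L\ge C_1\log(2s/\tau_0).\tag{8}$$

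**Step 1: rounds.** Write $\mathcal H=\mathcal G_0\cup\mathcal G_1\cup\dots\cup\mathcal G_L$ as a union of independent binomial $k$-graphs, where $\mathcal G_1,\dots,\mathcal G_L$ have density $q=p/L$. This is possible because $(1-q)^L\ge1-p$. From now on we condition on $\mathcal E$. For $1\le i\le L$, define
$$O_{i,A}=\begin{cases}0&\text{if }A\notin\mathcal G_i,\\1&\text{if }A\in\mathcal G_i\setminus(\mathcal A\cup\mathcal B),\\2&\text{if }A\in\mathcal G_i\cap(\mathcal A\cup\mathcal B),\end{cases}$$
and let $O_i=(O_{i,A})_A$. Since $S$ is fixed, $O_{i,A}$ determines whether $A\in\mathcal F\cap\mathcal G_i$.

Given $\mathcal H$, the vectors $(O_{1,A},\dots,O_{L,A})$ are independent for different $A$, and each is exchangeable. Each edge of $\mathcal H$ lies in $\mathcal G_i$ with probability $1/L$.

Let $\mathrm{KL}$ denote relative entropy with respect to the reference law under which all $O_{i,A}$ are independent with distribution $(1-q,\,q(1-\omega),\,q\omega)$. Conditional relative entropies are averaged over the conditioning.

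We have $\mathrm{KL}(\mathcal G_1,\dots,\mathcal G_L)\le\log(1/\Pr(\mathcal E))\le\tau d$. Revealing the labels $1,2$ in one round adds at most their expected cross-entropy. This is at most
$$\frac1L\Big(2\tau d\log\frac1\omega+1.1m\log\frac1{1-\omega}\Big)\le\frac{3\tau d\Lambda}L.$$
Consequently, for $0\le j\le L$,
$$\mathrm{KL}(O_{\le j},\mathcal G_{j+1},\dots,\mathcal G_L)\le\tau d\,(1+3j\Lambda/L).\tag{9}$$

**Step 2: a round with nearly independent coordinates.** For $0\le j<L$, set
$$a_j=\mathrm{KL}(O_{j+1}\mid O_{\le j}),\qquad b_j=\sum_A\mathrm{KL}(O_{j+1,A}\mid O_{\le j}).$$
The difference $a_j-b_j\ge0$ is the expected relative entropy of the conditional law of $O_{j+1}$ with respect to the product of its own marginals.

Order the $k$-sets arbitrarily. For $j\le L-2$, the chain rule, exchangeability in coordinate $A$, and convexity give
$$a_j=\sum_A\mathrm{KL}\big(O_{j+1,A}\mid O_{\le j},(O_{j+1,B})_{B<A}\big)=\sum_A\mathrm{KL}\big(O_{j+2,A}\mid O_{\le j},(O_{j+1,B})_{B<A}\big)\le b_{j+1}.$$
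So $0\le b_0\le a_0\le b_1\le a_1\le\cdots$, while $\sum_j a_j\le4\tau d\Lambda$ by (9).

Put $j_0=\lfloor\xi L\Gamma/\Lambda\rfloor$, which lies in $[1,L/2]$. Then
$$\sum_{j<j_0}(a_j-b_j)\le a_{j_0-1}\le8\tau d\Lambda/L.$$
Fix $j<j_0$ with $a_j-b_j\le8\tau d\Lambda/(Lj_0)$. Define the following functions of $O_{\le j}$:
$$y_A=\Pr(A\in\mathcal F\cap\mathcal G_{j+1}\mid O_{\le j}),\qquad f(A)=y_A/q.$$
Thus $y_A=d_0f(A)/D$, as in Lemma 4.

The event $\nu(\mathcal F\cap\mathcal G_{j+1})\le s$ has probability $1$ under the conditional law of $O_{j+1}$. Under the product of its marginals it has probability $e^{-\Psi(f)}$. The data processing inequality therefore gives
$$\mathbb E\Psi(f)\le a_j-b_j=O\Big(\frac{\tau d\Lambda^2}{\Gamma L^2}\Big).\tag{10}$$

**Step 3: the model has large matchings.** Condition on $\mathcal H,\mathcal G_1,\dots,\mathcal G_j$. An edge of $\mathcal H$ that appeared in one of these $j$ rounds lies in $\mathcal G_{j+1}$ with probability $q$. Any other edge of $\mathcal H$ does so with probability at most $q/(p-jq)$. Both numbers are at most $2/L$, so
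$$f(A)\le\frac2p\Pr(A\in\mathcal F\mid O_{\le j}).$$
Hence $f$ always satisfies (3). We now estimate the three terms in (4).

First, $\mathbb E\alpha(f)=\mathbb E|\mathcal A\cap\mathcal G_{j+1}|/d_0=\alpha$.

Second, for $x\in S$ let $Y_x$ count the edges of $\mathcal F\cap\mathcal G_{j+1}$ private to $x$. Given $\mathcal H$, it is binomial with mean at least $\varepsilon d_0$. If $x$ is not counted by $h(f)$, then $\mathbb E[Y_x\mid O_{\le j}]<\varepsilon d_0/4$. By Markov's inequality, this has probability at most $2\Pr(Y_x<\varepsilon d_0/2)\le2e^{-\varepsilon d_0/8}$. So (8) gives $\mathbb Eh(f)\ge h-\tau/4$.

Third, put
$$u_A=\Pr(A\in\mathcal G_{j+1}\mid O_{\le j}),\qquad z_A=\Pr(A\in\mathcal B\cap\mathcal G_{j+1}\mid O_{\le j}).$$
The relative entropy of $\mathrm{Ber}(u)$ with respect to $\mathrm{Ber}(q)$ is at least $q\phi(u/q)$. By (9), superadditivity, and the symmetry of the last $L-j$ rounds,
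$$(L-j)\,\mathbb E\sum_Aq\,\phi(u_A/q)\le\tau d\,(1+3\xi\Gamma).$$
If $f(A)>1$, then $\phi(f(A))\le\phi(u_A/q)$. If $f(A)\le1$ and $A$ meets $S$, then $y_A=u_A-z_A$, and so
$$\phi(f(A))\le\big((1-u_A/q)_++\min(1,z_A/q)\big)^2\le4\phi(u_A/q)+2z_A/q.$$
Since $\mathbb E\sum_A z_A=\mathbb E|\mathcal B|/L\le2\tau d/L$, we obtain $\mathbb E\Phi(f)\le\tau(12+24\xi\Gamma)$. As $\xi$ is small and $\Gamma$ is large, the error term in (4) has expectation at most $\tau/4$.

Altogether,
$$\mathbb E\,e(f)\ge h+5\alpha-\tau/2=s+\tau/2.\tag{11}$$

**Step 4: the contradiction.** In case (i), choose $L$ so that $d_0$ lies between $C_2e^{2\lambda}/\gamma^2$ and twice that number. Since $\Lambda\le\Gamma+\log(1/\gamma)$, condition (8) holds and $\Lambda^2/\Gamma=O(\gamma^{-1}\log n)$.

By (11) and the bound $e(f)\le4Ks$, we have $e(f)\ge(1+\gamma/4)s$ with probability at least $\gamma/(16K)$. Lemma 4(ii) and (10) now give
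$$\gamma^2s=O\Big(\frac{s\,d_0^2\log n}{\gamma d}\Big).$$
Thus $d=O(C_2^2\gamma^{-7}e^{4\lambda}\log n)$, a contradiction.

In cases (ii) and (iii), take $L=\lceil C_2s^2\Lambda^2/\Gamma\rceil$. We have $\Lambda=O(\log(n\rho))$ in case (ii), and $\Lambda\le2\Gamma\le2\log n$ in case (iii). In both cases $d_0=\Omega(Cs\rho/C_2)$, so (8) holds and Lemma 4(i) applies. With (10) and (11), it gives
$$\frac{\tau d}{16Ks^2L}=O\Big(\frac{\tau d\Lambda^2}{\Gamma L^2}\Big).$$
The implied constant does not depend on $C_2$, so this contradicts the choice of $L$. ∎

## 5. The exact results

### A counterexample gives a bad pair

Suppose that $\mathcal H$ is typical and fails $\mathsf M_s$. Let $\mathrm{opt}=\max_{|S|=s}|\mathcal H_S|\le1.1sd$. There is a family $\mathcal F\subseteq\mathcal H$ with $\nu(\mathcal F)\le s$ and $|\mathcal F|\in\{\mathrm{opt},\mathrm{opt}+1\}$ that is not $\mathcal H_S$ for any $s$-set $S$. Choose $S\subseteq[n]$, of any size $h$, to maximise $|\mathcal F_S|-\varepsilon d|S|$. The first two conditions for an $s$-bad pair then hold.

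For every set $S'$ of fewer than $s$ vertices, $|\mathcal H\setminus\mathcal H_{S'}|\ge m/2$. So some vertex has degree at least $d/2$ in $\mathcal H\setminus\mathcal H_{S'}$. If $h\le s$, extending $S$ greedily gives $\alpha-\beta\ge(s-h)/2$. If $h>s$, deleting vertices from $S$ gives $\alpha-\beta\ge-2(h-s)$. In both cases $s-h\le2\alpha-\beta/2$, and so $\tau\ge3\alpha+\beta/2$.

Thus $(\mathcal F,S)$ is $s$-bad, and
$$h-s\le\tau,\qquad s-h\le2\alpha\le4\tau.\tag{12}$$
In particular, $\tau<1/4$ forces $h=s$. Also, if $h=s$, then $|\mathcal A|\ge|\mathcal B|$ and $\mathcal A\ne\emptyset$.

We work with this pair in each proof below.

### Proof of Theorem 1(b)

**Lemma 6.** *If $d\ge Cs^2\rho\log(n\rho)$, then whp the following holds. For every $s$-set $S$, every $A\in\mathcal H\setminus\mathcal H_S$, and every $\mathcal B\subseteq\mathcal H_S$ with $|\mathcal B|\le d/(16s\rho)$, the family $\{A\}\cup(\mathcal H_S\setminus\mathcal B)$ has a matching of size $s+1$.*

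*Proof.* Fix $S$ and $A$. A *completion* is a matching of $s$ private sets, all disjoint from $A$. By (1), a uniformly random completion contains $j$ given sets with probability at most
$$\frac{(k-1)!^{\,j}}{(n-k-s)_{j(k-1)}}\le\frac{2^j}{D^j\pi_{j+1}}\le\Big(\frac{2\rho}D\Big)^j.$$
Apply Janson's inequality at density $p/2$, where $\Delta_1\le\sum_{j\ge1}\binom sj(4\rho/d)^j\le8s\rho/d$. It shows that if we keep each edge of $\mathcal H_S$ with probability $1/2$, then no completion remains with probability at most $e^{-d/(8s\rho)}$.

If some $\mathcal B$ as above meets every completion in $\mathcal H_S$, we discard all of $\mathcal B$ with probability at least $2^{-d/(16s\rho)}$. So such a $\mathcal B$ exists with probability at most $e^{-d/(16s\rho)}$. This event is independent of whether $A\in\mathcal H$. The total failure probability is at most $n^sm\,e^{-d/(16s\rho)}=o(1)$. ∎

By Proposition 5(ii), we may assume $\tau<1/(32s\rho)$. Then $h=s$, $\mathcal A\ne\emptyset$ and $|\mathcal B|\le d/(16s\rho)$. Lemma 6 gives $\nu(\mathcal F)>s$, a contradiction. ∎

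### Proof of Theorem 1(a)

Put $\gamma=10^{-5}e^{-11\lambda}$, and take $C$ much larger than the constant in Proposition 5. Apply part (i) of that proposition at $s$ with this $\gamma$, and at every $s'\le s$ with $1/4$ in place of $\gamma$. We may then assume that $\tau<\gamma s$, and that
$$\text{for all } 1\le s'\le s,\text{ there is no $s'$-bad pair of excess at least }s'/4.\tag{13}$$
In particular, $h\le2s$ and $\beta<2\gamma s$.

Let $i_0=\varepsilon n/(56k^2)$. We claim that whp the following two statements hold for all $1\le i\le2s$, all $i$-sets $I$, and all $\mathcal T\subseteq\mathcal H$ with $|\mathcal T|\le4i$. Write $X=\bigcup\mathcal T$.

**(E1)** If $i\le i_0$, then fewer than $\varepsilon id$ edges of $\mathcal H$ meet both $I$ and $X\setminus I$.

**(E2)** If $i>i_0$, then for every $S\supseteq I$ with $|S|\le2s$, at least $\frac12ide^{-10\lambda}$ edges of $\mathcal H$ are private to a vertex of $I$ and miss $X\setminus S$.

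For the union bounds, note that $\sum_{|\mathcal T|\le4i}\Pr(\mathcal T\subseteq\mathcal H)\le(1+m)^{4i}$.

In (E1), the expected number of such edges outside $\mathcal T$ is at most $4i^2k^2d/n\le\varepsilon id/14$. A violation requires at least $\varepsilon id-4i\ge\varepsilon id/2$ of them. So the failure probability is at most $\sum_in^i(1+m)^{4i}e^{-\varepsilon id/2}=o(1)$.

In (E2), there are at least $i\binom{n-9ks}{k-1}\ge iDe^{-10\lambda}$ eligible $k$-sets, and none belongs to $\mathcal T$. Also $i>i_0$ implies $s=O(\lambda i)$. So the failure probability is at most
$$\sum_{i>i_0}(n+1)^{2s}n^i(1+m)^{4i}\exp(-ide^{-10\lambda}/8)=o(1).$$

**Claim.** *If $\mathcal A$ contains a matching $M_0$ of size $t\ge0$, then $\nu(\mathcal F)\ge h+t-i$ for some integer $i<\max(1,t/2)$.*

Let $\mathcal P_x$ be the set of edges of $\mathcal F$ private to $x$. Call $I\subseteq S$ *blocked* if there is $\mathcal T$ with $M_0\subseteq\mathcal T\subseteq\mathcal H$ and $|\mathcal T|\le t+2|I|$ such that $(\bigcup\mathcal T)\setminus S$ meets every edge of $\bigcup_{x\in I}\mathcal P_x$. The empty set is blocked. Let $I$ be a maximal blocked set, and put $i=|I|$.

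For $x\in S\setminus I$, let $V_x$ consist of the members of $\mathcal P_x$ disjoint from $\bigcup M_0$. Join two such edges if they intersect outside $S$. If this graph had no independent transversal, Haxell's theorem would give a nonempty $I'\subseteq S\setminus I$ with $I\cup I'$ blocked. So a transversal exists. Together with $M_0$, it is a matching of size $h+t-i$.

Suppose $i\ge\max(1,t/2)$, so that $|\mathcal T|\le4i$. If $i\le i_0$, the at least $\varepsilon id$ edges of $\bigcup_{x\in I}\mathcal P_x$ contradict (E1). If $i>i_0$, the edges given by (E2) all lie in $\mathcal B$. Then
$$\beta\ge\tfrac12i_0e^{-10\lambda}=\frac{\varepsilon s\,e^{-10\lambda}}{112\lambda}>2\gamma s,$$
again a contradiction. This proves the Claim.

If $h>s$, apply the Claim with $t=0$. If $h=s$, apply it with $t=1$. In both cases $\nu(\mathcal F)>s$.

Finally, suppose $r=s-h\ge1$. By (12), $2r\le s$ and $|\mathcal A|\ge rd/2$. Take $\mathcal A'\subseteq\mathcal A$ of size $\alpha'd=\lceil rd/2\rceil$. If $\nu(\mathcal A')\le2r$, then $(\mathcal A',\emptyset)$ is a $2r$-bad pair of excess $5\alpha'-2r\ge\alpha'\ge r/2$, contrary to (13). So the Claim applies with $t=2r$, and gives $\nu(\mathcal F)>h+r=s$. Every case is contradictory. ∎

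### Proof of Theorem 2(a)

By Proposition 5(iii) and Lemma 6, we may assume that $S=\{x\}$ and that $a=|\mathcal A|$ satisfies
$$d/(16\rho)<|\mathcal B|\le a<d/8.$$
For a $k$-set $A\not\ni x$, let $N(A)$ be the set of all $k$-sets that contain $x$ and miss $A$. Then $p|N(A)|\ge d/\rho$. Write $N(\mathcal T)=\bigcup_{A\in\mathcal T}N(A)$.

Start with $\mathcal T=\emptyset$. While $p|N(\mathcal T)|<2a$, add to $\mathcal T$ some $A\in\mathcal A$ with at least half of $N(A)$ outside $N(\mathcal T)$, and stop if there is none. At the end,
$$|\mathcal T|\le1+4a\rho/d\le20a\rho/d\le a/2.$$
There are two outcomes. We bound the probability of each for fixed $x$, $a$ and $\mathcal T$, conditionally on $\mathcal T\subseteq\mathcal H$.

*Suppose $p|N(\mathcal T)|\ge2a$.* Since $\mathcal F$ is intersecting, $\mathcal H\cap N(\mathcal T)\subseteq\mathcal B$. So $|\mathcal H\cap N(\mathcal T)|\le a$, which has probability at most $e^{-a/4}$.

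*Suppose $p|N(\mathcal T)|<2a$.* Then $\mathcal A$ lies in the family $\mathcal C$ of $k$-sets $A\not\ni x$ with more than half of $N(A)$ in $N(\mathcal T)$. View the indicator of $N(\mathcal T)$ as a function $g$ on the $(k-1)$-subsets of $[n]\setminus\{x\}$. Its mean is less than $2a/d<1/4$. We have $A\in\mathcal C$ exactly when $Ug([n]\setminus(A\cup\{x\}))>1/2$. Here $\eta\le2k^2/n^2$ in (2), so Chebyshev's inequality gives
$$p|\mathcal C|\le m\cdot16\cdot\frac{2k^2}{n^2}\cdot\frac{2a}d=\frac{64ka}n\le\frac a{14}.$$
But $|\mathcal H\cap(\mathcal C\setminus\mathcal T)|\ge a/2$, which has probability at most $e^{-a/2}$.

The total failure probability is therefore at most
$$n\sum_{a>d/(16\rho)}(1+m)^{20a\rho/d}e^{-a/4}\le n\sum_{a>d/(16\rho)}e^{-a/8}=o(1).\qquad∎$$

## 6. Lower bounds

**Proof of Theorem 1(c).** Subsample $\mathcal H$ to a binomial $k$-graph $\mathcal H'$ with $m'=8sd\le m$ expected edges. Its expected number of $(s+1)$-matchings is
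$$\frac{(m')^{s+1}\rho^{-s}}{(s+1)!}\le\frac{m'}2\Big(\frac{8ed}\rho\Big)^s\le\frac{m'}2.$$
Let $Z$ be the largest size of a subfamily of $\mathcal H'$ with matching number at most $s$. Deleting one edge from each $(s+1)$-matching shows that $\mathbb EZ\ge4sd$. Changing one edge changes $Z$ by at most $1$, so the Efron–Stein inequality gives $\operatorname{Var}Z\le m'$. Hence whp $Z\ge3sd$, whereas whp $\mathrm{opt}\le1.1sd$. ∎

**Proof of Theorem 2(b).** Here $d\le c\rho\log\rho$ with $c=6/C$. In particular $d\le\rho^2\le e^{4k^2/n}\le D/2$.

Fix $x$. The star $\mathcal H_{\{x\}}$ can be generated by a Poisson number of independent uniform $k$-sets through $x$, with mean $-D\log(1-p)\le2d$. With probability $1-o(1/n)$, it is contained in the first $\lfloor4d\rfloor$ terms of such a sequence of samples. Expose these terms one at a time.

Call a $k$-set avoiding $x$ a *survivor* if it meets all samples so far. Each sample is disjoint from a fraction $\theta=\binom{n-k}k/\binom{n-1}k\le2/\rho$ of the $k$-sets avoiding $x$. Each such set is disjoint from the next sample with probability $\theta$.

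Let $X_i$ be the fraction of current survivors removed by sample $i$, provided their density before that step is at least $\rho^{-1/2}$. Otherwise let $X_i=0$. Then $0\le X_i\le2\rho^{-1/2}$, and the conditional mean of $X_i$ is at most $2/\rho$. The conditional means sum to at most $\frac18\log\rho$. By the Azuma–Hoeffding inequality,
$$\Pr\Big(\sum_i X_i\ge\tfrac14\log\rho\Big)\le\rho^{-1/(512c)}\le n^{-2}.$$
Outside this event, the density of survivors stays at least $\exp(-2\sum_i X_i)>\rho^{-1/2}$.

The edges avoiding $x$ are independent of the samples. So $\mathcal H$ contains a survivor except with probability $\exp(-d\rho^{-1/2})=o(1/n)$. By a union bound over $x$, whp every star extends to a larger intersecting subfamily of $\mathcal H$. ∎
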